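# Units and extreme class numbers for every Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each irreducible Weyl group of rank at least two, and each choice of complex conjugation in it, we construct infinitely many tori over $\mathbb Q$ with that Galois group having (i) regulator of the smallest possible order and (ii) class number of the largest order allowed by the generalized Riemann hypothesis. The construction is unconditional. It extends theorems of Ankeny–Brauer–Chowla, Duke, and Lemke Oliver–Thorner–Zaman from type $A$ to all root systems.

## 1. Introduction

In 1956, Ankeny, Brauer and Chowla [ABC] exploited the fact that a root $x$ of
$$(X-a_1)\cdots(X-a_n)+1\qquad(a_i\in\mathbb Z)\tag{1.1}$$
comes with the units $x-a_i$. These keep the regulator of $\mathbb Q(x)$ small, and the Brauer–Siegel theorem then makes its class number nearly as large as the square root of its discriminant $d$.

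Duke [Du1] found the precise order of magnitude. Under the generalized Riemann hypothesis (GRH) and Artin's conjecture, the largest class numbers of totally real $S_n$-fields of degree $n$ have size
$$d^{1/2}\left(\frac{\log\log d}{\log d}\right)^{n-1}.\tag{1.2}$$
Fields attaining (1.2) were constructed unconditionally for $n=2,3,4$ in [MW, Da, Ch], and for all $n$ by Lemke Oliver, Thorner and Zaman [LTZ], who also treated the other signatures.

Duke [Du2] raised the problem for other Galois groups and solved it for cyclic cubic fields. Cho and Kim [CK] handled several further groups of degree at most six. The analytic half of the problem, which is to make an Artin $L$-value large, is now understood for regular Galois groups in general, conditionally by [Du1] and unconditionally by Zaman and Zhao [ZZ]. The remaining difficulty is to find units.

Since zeta functions and regulators decompose along rational representations of the Galois group, the natural setting is that of algebraic tori. Tsimerman [Ts] and Ullmo and Yafaev [UY] proved the Brauer–Siegel theorem $hR=D^{1/2+o(1)}$ for a torus of Artin conductor $D$, but this does not separate $h$ from $R$. From this viewpoint, (1.1) and (1.2) concern the generic maximal tori of $\mathrm{PGL}_n$. The generic maximal tori of any other split simple group have its Weyl group $W$ as Galois group, and two questions arise.

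**Q1**: What replaces (1.1) for the other root systems? For instance, are there infinitely many totally real tori with Galois group $W(E_8)$ and regulator $O((\log D)^8)$?

**Q2**: What is the maximal order of the class number of a torus with Galois group $W$?

We answer both in Theorem 6.2. If the tori have dimension $r\geq2$ and unit rank $k$, then infinitely many of them satisfy
$$R\asymp(\log D)^k\qquad\text{and}\qquad h\gg D^{1/2}\,\frac{(\log\log D)^r}{(\log D)^k}.$$
No smaller order of $R$ is possible, and under GRH no larger order of $h$ is possible. We also obtain number fields attaining (1.2) with hyperoctahedral Galois group. We do not settle Duke's problem for arbitrary Galois groups; in particular, the alternating groups are not covered.

The units are values of functions on a $W$-covering of the line (§§3–4). To produce these functions we use the technique of Kerr's proof of Golyshev's conjecture [Ke, Thm. 6.1]. There, the Euler–Poincaré formula forces a divisor on one fiber to come from a function, which takes root-of-unity values on another fiber. In [Ke] the fiber is ramified and the functions form a group of rank one. We arrange an unramified fiber that carries a full system of units. In §§5–6 we choose the specializations so that the $L$-value is large as well.

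## 2. Tori

Throughout, $G$ is a finite group acting faithfully on a lattice $\Lambda$ of rank $r$. Write $V=\Lambda\otimes\mathbb Q$ and let $\chi$ be its character. We assume that $V$ has no one-dimensional constituent over $\mathbb Q$; that is, $\chi$ contains no trivial or quadratic character. Fix $c\in G$ with $c^2=1$ and put $k=\dim V^c$. Implied constants depend only on these data, and on the covering of §3 once it has been chosen.

A *$(G,c)$-field* is a Galois number field $K\subset\mathbb C$ with an identification $\mathrm{Gal}(K/\mathbb Q)=G$ under which complex conjugation is $c$. It determines a torus $T/\mathbb Q$ with character group $\Lambda$, an Artin $L$-function $L(s,\chi)$, and an Artin conductor $D$. As $V$ is faithful, $D$ and the absolute discriminant $d_K$ have the same prime factors. These occur with bounded exponents, so
$$\log D\asymp\log d_K\asymp\textstyle\sum_{p\mid D}\log p.\tag{2.1}$$

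Let $T_p$ be the maximal compact subgroup of $T(\mathbb Q_p)$. The class number and unit group of $T$ are
$$h=\big[T(\mathbb A_f):T(\mathbb Q)\textstyle\prod_pT_p\big],\qquad U=T(\mathbb Q)\cap\prod_pT_p=\mathrm{Hom}_G(\Lambda,\mathcal O_K^\times).$$
For $u\in U$ put $(\mathrm{Log}\,u)(\lambda)=\log|u(\lambda)|$. By Dirichlet's theorem, $\mathrm{Log}$ has finite kernel and maps $U$ onto a lattice in the $k$-dimensional space $\mathrm{Hom}(\Lambda,\mathbb R)^c$. The regulator $R$ is the covolume of this lattice for a fixed Haar measure, with $R=1$ if $k=0$.

We record the class number formula of Ono and Shyr [On, Sh], with its local terms evaluated as in [Gr, GG, CY].

**Proposition 2.2.** *We have*
$$hR\prod_{p\mid D}c_p\asymp D^{1/2}L(1,\chi),$$
*where $c_p$ is the index in $T_p$ of the $\mathbb Z_p$-points of the connected Néron model, and $1\le c_p\ll1$.*

To see that the cited results take this form, let $\omega$ generate the invariant $r$-forms on the connected Néron model over $\mathbb Z$. The $\mathbb Z_p$-points of that model have volume $L_p(1,\chi)^{-1}$. At infinity, $|\omega|=D^{-1/2}|\bigwedge_i d\lambda_i/\lambda_i|$ for a basis $\{\lambda_i\}$ of $\Lambda$. So the Tamagawa number of $T$ is $\asymp hR\,D^{-1/2}L(1,\chi)^{-1}\prod c_p$. By Ono's formula it takes only finitely many values for given $G$ and $\Lambda$. Finally, $c_p$ is at most the order of the torsion in the inertia coinvariants of $\Lambda^\vee:=\mathrm{Hom}(\Lambda,\mathbb Z)$.

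The regulator bound of Remak and Silverman [Si] extends to tori.

**Proposition 2.3.** *If $V$ is irreducible over $\mathbb Q$, then $R\gg(\log D)^k$.*

*Proof.* Let $u\in U$ have infinite order. The $\lambda$ for which $u(\lambda)$ is a root of unity form a proper, saturated, $G$-stable sublattice, which must be zero. Thus $u$ is injective.

Fix $\lambda_0\ne0$ in $\Lambda$. The conjugates of $u(\lambda_0)$ are the $u(g\lambda_0)$, and the $g\lambda_0$ span $V$. An element of $G$ fixing all these conjugates is therefore trivial, so $K$ is the splitting field of the minimal polynomial of $u(\lambda_0)$.

Every $p\mid D$ divides the discriminant of this polynomial, whose absolute value is at most $\exp O(1+\|\mathrm{Log}\,u\|)$. By (2.1), $\|\mathrm{Log}\,u\|\gg\log D$ once $D$ is large. Minkowski's theorem gives the result, as only finitely many $K$ have bounded $D$. ∎

## 3. Coverings

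By a *covering* we mean a smooth, projective, geometrically connected curve $C/\mathbb Q$ with a faithful action of $G$ over $\mathbb Q$ and an identification $C/G=\mathbb P^1$. Write $t$ for the coordinate on $\mathbb P^1$. We call the covering *adapted* to $(V,c)$ if:

- **(A)** no constituent of $V$ occurs in $H^1(C(\mathbb C),\mathbb Q)$;
- **(B)** $V^I=0$, where $I$ is the stabilizer of a point over $t=0$;
- **(C)** the covering is unramified over $t=\infty$, and that fiber contains a point $P\in C(\mathbb Q(i))$ with $\overline P=cP$.

For a large integer $t$, let $x_t$ be the point over $t$ that is close to $P$ in $C(\mathbb C)$. The rule $\sigma x_t=\psi_t(\sigma)^{-1}x_t$ defines a homomorphism $\psi_t\colon\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to G$, whose kernel has fixed field $K_t:=\mathbb Q(x_t)$. Since $\overline{x_t}$ is close to $cP$, it equals $cx_t$. So $K_t$ is a $(G,c)$-field whenever $\psi_t$ is surjective.

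**Proposition 3.1.** *Given an adapted covering, there is an integer $M\ge1$ such that $R\ll(\log t)^k$ for every large $t\in M\mathbb Z$ with $\psi_t$ surjective.*

*Proof.* Put $n=|G|$, and let $\xi$ run through a basis of $(\Lambda^\vee)^c$, which has rank $k$. We attach a unit to each $\xi$ in three steps.

**Step 1: Functions.** For $\lambda\in\Lambda$ consider the divisor
$$\mathfrak D(\lambda)=\sum_{g\in G}\xi(g^{-1}\lambda)\,[gP].$$
It is additive and $G$-equivariant in $\lambda$. It has degree zero because $V^G=0$. It is defined over $\mathbb Q$ by (C) and the $c$-invariance of $\xi$.

Let $e\in\mathbb Q[G]$ be the sum of the central idempotents of the distinct complex constituents of $V$. Then $ne\in\mathbb Z[G]$ acts on $\Lambda$ as $n$. By (A) it acts as zero on $H_1(C(\mathbb C),\mathbb Z)$, hence on the Jacobian of $C$. So $n\mathfrak D(\lambda)=(ne)\mathfrak D(\lambda)$ is principal by Abel's theorem.

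Using Hilbert 90 on a basis of $\Lambda$, choose a homomorphism $f\colon\Lambda\to\mathbb Q(C)^\times$ with $\mathrm{div}f(\lambda)=n\mathfrak D(\lambda)$. Then $F_\xi(\lambda):=\prod_g f(g^{-1}\lambda)\circ g^{-1}$ is a homomorphism satisfying
$$\mathrm{div}\,F_\xi(\lambda)=n^2\mathfrak D(\lambda),\qquad F_\xi(g\lambda)(gx)=F_\xi(\lambda)(x).\tag{3.2}$$

**Step 2: Integrality.** Let $x_0$ lie over $t=0$ and have stabilizer $I$. By (3.2) and (B),
$$F_\xi(\lambda)(x_0)^{|I|}=\prod_{g\in I}F_\xi(g\lambda)(x_0)=F_\xi\Big(\sum_{g\in I}g\lambda\Big)(x_0)=1.\tag{3.3}$$
Now write
$$\prod_{g\in G}\big(Y-F_\xi(g\lambda)\big)=\sum_jA_j(t)\,Y^j.$$
The coefficients $A_j$ are $G$-invariant, defined over $\mathbb Q$, and regular away from $t=\infty$. They therefore lie in $\mathbb Q[t]$. By (3.3), each $A_j(0)$ is a sum of roots of unity, so $A_j(0)\in\mathbb Z$.

Let $M$ be a common denominator for all the $A_j$, as $\xi$ and $\pm\lambda$ run through the chosen bases. For $t\in M\mathbb Z$ we have $A_j(t)\in\mathbb Z$. Hence $F_\xi(\lambda)(x_t)$ and its inverse are algebraic integers for $\lambda$ in a basis, and so for all $\lambda$.

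**Step 3: Units.** Put $u_\xi(\lambda)=F_\xi(\lambda)(x_t)\in\mathcal O_{K_t}^\times$. By (3.2), $\sigma u_\xi(\lambda)=u_\xi(\psi_t(\sigma)\lambda)$, so $u_\xi\in U$.

The function $1/t$ is a local coordinate at $P$, where $F_\xi(\lambda)$ has order $n^2\xi(\lambda)$. Therefore
$$\mathrm{Log}\,u_\xi=-n^2(\log t)\,\xi+O(1).$$
For large $t$ these $k$ vectors are independent and span a lattice of covolume $\ll(\log t)^k$. This lattice is contained in $\mathrm{Log}\,U$. ∎

## 4. Weyl groups

Let $W$ be the Weyl group of an irreducible root system $\Phi$ of rank $r\ge2$, and let $V$ be its reflection representation, which is absolutely irreducible. We use the following classical facts [Bo, Ch. V].

- The invariant ring $\mathbb Q[V]^W$ is a polynomial ring on homogeneous generators $\varphi_1,\dots,\varphi_r$, of degrees $2\le m_1\le\dots\le m_{r-1}<m_r=:m$. Moreover $|\Phi|=rm$.
- The stabilizer of a point of $V_{\mathbb C}$ is generated by the reflections fixing it.
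- A Coxeter element has an eigenvector $v$ with eigenvalue $e^{2\pi i/m}$ which is *regular*, meaning that it lies on no mirror.

**Theorem 4.1.** *For every $c\in W$ with $c^2=1$ there is a covering adapted to $(V,c)$.*

*Proof.* Write $\prod_{\alpha\in\Phi}\alpha=\Delta(\varphi_1,\dots,\varphi_r)$. The quotient map $\varphi=(\varphi_1,\dots,\varphi_r)\colon V\to\mathbb A^r$ is an étale $W$-torsor over $\{\Delta\ne0\}$. We will restrict it to a line in the direction of the last coordinate.

By homogeneity, $\Delta$ has degree at most $r$ in $\varphi_r$. For $j<r$ we have $\varphi_j(v)=e^{2\pi im_j/m}\varphi_j(v)$, so $\varphi_j(v)=0$. Since $v$ is regular, the monomial $\varphi_r^r$ must occur in $\Delta$. Thus, up to a constant, $\Delta$ is monic of degree $r$ in $\varphi_r$.

**Step 1: Connectedness.** For $b\in\mathbb C^{r-1}$ put $\ell_b=\{b\}\times\mathbb C$. Choose a nonempty Zariski open set $B\subset\mathbb C^{r-1}$ over which $\Delta|_{\ell_b}$ has a constant number of distinct roots. The intersections of two distinct mirrors have dimension $r-2$. After shrinking $B$, we may therefore assume that $\varphi^{-1}(\ell_b)$ misses them for all $b\in B$.

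Over $B$, the complement of $\{\Delta=0\}$ is a fiber bundle. It has the continuous section
$$b\longmapsto\big(b,\ 1+\max\{|w|:\Delta(b,w)=0\}\big),$$
so its fundamental group is generated by loops in one fiber and loops in the section. This group surjects onto $\pi_1(\mathbb C^r\setminus\{\Delta=0\})$, because the bundle is a Zariski open subset of that space.

As $\Delta$ is monic, the section extends continuously over all of $\mathbb C^{r-1}$, and the loops in it become trivial. Hence $\pi_1(\ell_b\setminus\{\Delta=0\})$ already surjects. Since the regular locus of $V_{\mathbb C}$ is connected, $\varphi^{-1}(\ell_b\setminus\{\Delta=0\})$ is connected for every $b\in B$.

**Step 2: Rationality.** The points $a=a_++ia_-$, with $a_\pm\in V$ and $ca_\pm=\pm a_\pm$, are Zariski dense in $V_{\mathbb C}$. Choose a regular one with $b:=(\varphi_1(a),\dots,\varphi_{r-1}(a))\in B$. From $\overline a=ca$ we get $\varphi(a)\in\mathbb Q^r$.

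Let $C$ be the smooth projective model of the curve
$$\{y\in V\text{ regular}:\ \varphi_j(y)=\varphi_j(a)\text{ for }j<r\},\qquad t:=\frac1{\varphi_r(y)-\varphi_r(a)}.\tag{4.2}$$
By Step 1 this is a covering with group $W$. Its fiber over $t=\infty$ is the free orbit $Wa$, so (C) holds with $P=a$.

**Step 3: Cohomology.** Apart from $t=0$, the covering branches only at roots of $\Delta|_{\ell_b}$. There are at most $r$ of these. By the choice of $B$, the inertia group at each branch point among them is generated by a single reflection.

Let $I_\tau$ denote an inertia group over $\tau\in\mathbb P^1$. By the Euler–Poincaré formula, the multiplicity of $V$ in $H^1(C(\mathbb C),\mathbb Q)$ is
$$-2r+\sum_{\tau\in\mathbb P^1}\mathrm{codim}\,V^{I_\tau}\ \le\ -2r+r+(r-\dim V^{I_0})\ =\ -\dim V^{I_0}.\tag{4.3}$$
A multiplicity is nonnegative, so both sides vanish. This gives (A) and (B). ∎

**Remark 4.4.** The functions $F_\xi$ are exponentials of explicit integrals. Identify $V$ with its dual by an invariant inner product, and define the equivariant vector field $X_\xi(y)=(d\varphi_y)^{-1}d\varphi_a(\xi)$. Then
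$$d\log F_\xi(\lambda)=-|W|^2\,\langle\lambda,X_\xi(y)\rangle\,\frac{dt}t.$$

Indeed, equality in (4.3) shows that the roots of $\Delta|_{\ell_b}$ are simple. So the poles of $X_\xi$ on the mirrors are at most simple on $C$, and are cancelled by the zeros of $dt$. Over $t=0$, the point $y$ tends to infinity in a regular direction, and $X_\xi$ vanishes there because every $m_j\ge2$. Over $t=\infty$ the two sides have the same residues. Their difference is thus an equivariant map $V\to H^0(C,\Omega^1)$, which is zero by (A).

## 5. Euler products

Return to the general setting of §2, and write $\chi(p)$ for the trace of Frobenius on the inertia invariants of $V$ at $p$. The next statement is a weak form of results of Cho, Lemke Oliver and Zaman [CLZ]. We include a proof.

The proof uses Stark's theorem [St, Lemma 3 and Thm. 3], which says the following, with $\mathcal L=\log d_K$. The function $\zeta_K$ has at most one zero with $|1-s|<1/(4\mathcal L)$. If that zero exists, then the order of $L(s,\chi)$ there is $\langle\chi,\epsilon\rangle$, for some character $\epsilon$ of $G$ with $\epsilon^2=1$.

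**Proposition 5.1.** *For every $(G,c)$-field and every $x\ge d_K$,*
$$\log L(1,\chi)=\sum_{p\le x}\frac{\chi(p)}p+O(1).$$
*If $\zeta_K$ satisfies GRH, then $L(1,\chi)\ll(\log\log d_K)^r$.*

*Proof.* By Artin induction, $\chi=\sum_Hn_H\mathrm{Ind}_H^G\mathbf 1$ with $H$ cyclic and $n_H\in\mathbb Q$. Here $\sum n_H=\langle\chi,\mathbf 1\rangle=0$. For a subfield $E\subseteq K$ and $1<\sigma\le2$, the Hadamard product gives
$$\frac{\zeta_E'}{\zeta_E}(\sigma)=\sum_\rho\mathrm{Re}\frac1{\sigma-\rho}-\frac1{\sigma-1}+O(\mathcal L),\tag{5.2}$$
where $\rho$ runs over the nontrivial zeros of $\zeta_E$. Summing over the fields $K^H$ with weights $n_H$ cancels the polar terms:
$$\frac{L'}L(\sigma,\chi)=\sum_\rho\mu(\rho)\,\mathrm{Re}\frac1{\sigma-\rho}+O(\mathcal L),\qquad\mu(\rho):=\mathrm{ord}_\rho L(s,\chi).$$
Each $\zeta_K/\zeta_{K^H}$ is entire, so $|\mu(\rho)|\ll\mathrm{ord}_\rho\zeta_K$. By Stark's theorem and our assumption on $V$, $\mu(\rho)\ne0$ implies $|1-\rho|\ge1/(4\mathcal L)$.

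Put $\sigma_1=1+1/\mathcal L$. For such $\rho$, and for $1<\sigma\le\sigma_1$, we have $|\sigma_1-\rho|\le5|\sigma-\rho|$. Hence
$$0\le\mathrm{Re}\,(\sigma-\rho)^{-1}\le25\,\mathrm{Re}\,(\sigma_1-\rho)^{-1}.$$
Since $\zeta_K'/\zeta_K(\sigma_1)<0$, formula (5.2) bounds the sum of the right side over all zeros of $\zeta_K$ by $O(\mathcal L)$. So $L'/L\ll\mathcal L$ on $(1,\sigma_1]$. Integrating, and then using Mertens' estimates, we obtain
$$\log L(1,\chi)=\log L\big(1+\tfrac1{\log x},\chi\big)+O(1)=\sum_{p\le x}\frac{\chi(p)}p+O(1).$$

Under GRH one has $\sum_{p\le w}\chi(p)\ll w^{1/2}\log(d_Kw)$ for $w\ge2$ [LO]. By partial summation the primes $p>\mathcal L^2$ then contribute $O(1)$. The remaining primes contribute at most $r\log\log\mathcal L+O(1)$. ∎

## 6. Class numbers

Following [MW, Du1], we make $L(1,\chi)$ large by forcing the small primes to split. A sieve then controls the intermediate primes and the factors $c_p$ at the same time.

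**Theorem 6.1.** *Suppose there is a covering adapted to $(V,c)$. Then there is a sequence of $(G,c)$-fields, each ramified at a bounded number of primes, along which $D\to\infty$ and*
$$R\ll(\log D)^k,\qquad h\gg D^{1/2}\frac{(\log\log D)^r}{(\log D)^k}.$$

*Proof.* Take $M$ as in Proposition 3.1. For each large $N$ we choose a suitable integer $t\in(N,2N]$. Write $\chi_t(p)$ for the trace of Frobenius attached to $\psi_t$.

**Step 1: Small primes.** Let $\delta\in\mathbb Z[t]$ vanish exactly at the finite branch points. For a suitable finite set $S$ of primes, containing those dividing $M$, the covering spreads out to a $G$-torsor over $\mathrm{Spec}\,\mathbb Z[S^{-1}][t,\delta^{-1}]$. We may assume that its fibers over the primes $p\notin S$ are geometrically connected curves of constant genus.

If $p\notin S$ and $p\nmid\delta(t)$, then $\psi_t$ is unramified at $p$, and its Frobenius class depends only on $t\bmod p$. By Weil's theorem, each conjugacy class $\mathcal C$ arises from
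$$\tfrac{|\mathcal C|}{|G|}\,p+O(\sqrt p)$$
residues. Enlarge $S$ so that these counts are positive for all $p\notin S$. Fix distinct primes $p_{\mathcal C}\notin S$, one for each class.

Put $y=\frac14\log N$. At each $p_{\mathcal C}$ prescribe a residue giving the class $\mathcal C$. At every other prime $p\le y$ outside $S$, prescribe a residue giving the trivial class. Let $\mathcal P$ be the set of $t\in(N,2N]\cap M\mathbb Z$ with these residues.

The set $\mathcal P$ is an arithmetic progression of modulus at most $4^yM$, so $|\mathcal P|\ge N^{1/2}$ for large $N$. For $t\in\mathcal P$ the image of $\psi_t$ meets every conjugacy class. By Jordan's theorem it is all of $G$.

**Step 2: Intermediate primes.** Put $z=N^\eta$, with $\eta>0$ to be chosen. For $y<p\le z$ define
$$\beta_p(t)=\begin{cases}1,&p\nmid\delta(t),\\0,&p\mid\delta(t),\end{cases}\qquad\gamma_p(t)=\beta_p(t)\,\frac{1+\chi_t(p)/p}{1+r/p}.$$
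Both functions have period $p$ and take values in $[0,1]$. Denote the mean over a period by a bar. Since $\langle\chi,\mathbf 1\rangle=0$, the count in Step 1 gives
$$\overline\gamma_p=\overline\beta_p\,(1+r/p)^{-1}\big(1+O(p^{-3/2})\big).$$
Both means are at least $1-\kappa/p$ for a fixed $\kappa$.

We apply the fundamental lemma of the sieve [IK, Lemma 6.3] in dimension $\kappa$ and at level $N^{1/8}$. For $\eta$ small in terms of $\kappa$, it supplies weights $\lambda_q^\pm$ of absolute value at most $1$, supported on the divisors $q\le N^{1/8}$ of $\prod_{y<p\le z}p$, with two properties.

1. For all $a_p\in\{0,1\}$,
$$\sum_q\lambda_q^-\prod_{p\mid q}a_p\ \le\ \prod_p(1-a_p)\ \le\ \sum_q\lambda_q^+\prod_{p\mid q}a_p.$$
2. If instead $0\le a_p\le\kappa/p$, then both sums lie within a factor $2$ of the product.

Each expression in the first property is affine in every $a_p$. So those inequalities hold for all $a_p\in[0,1]$.

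Take $a_p=1-\gamma_p(t)$, or $a_p=1-\beta_p(t)$, and average over $t\in\mathcal P$. Each $q$ is prime to the modulus of $\mathcal P$, so the average of $\prod_{p\mid q}a_p$ is $\prod_{p\mid q}\overline a_p+O(q/|\mathcal P|)$. The errors total $O(N^{-1/4})$, whereas the main terms are $\gg(\log N)^{-\kappa}$. Writing $\mathbb E$ for the average over $\mathcal P$, we conclude that
$$\mathbb E\prod_p\gamma_p\asymp\prod_p\overline\gamma_p,\qquad\mathbb E\prod_p\beta_p\asymp\prod_p\overline\beta_p.$$
Multiplying the first relation by $\prod_p(1+r/p)$ gives
$$\mathbb E\Big[\prod_p\beta_p(t)\cdot\prod_p\Big(1+\frac{\chi_t(p)}p\Big)\Big]\gg\mathbb E\prod_p\beta_p(t)>0.$$
Hence some $t\in\mathcal P$ has $\beta_p(t)=1$ for all $y<p\le z$ and satisfies $\sum_{y<p\le z}\chi_t(p)/p\ge-O(1)$. Fix this $t$ and put $K=K_t$.

**Step 3: Conclusion.** Every ramified prime outside $S$ exceeds $N^\eta$ and divides the nonzero integer $\delta(t)$, whose absolute value is at most $N^{O(1)}$. So boundedly many primes ramify, and $d_K\le N^A$ for a constant $A\ge1$.

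Apply Proposition 5.1 with $x=N^A$. The primes $p\le y$ contribute $r\log\log y+O(1)$. Those in $(y,z]$ contribute at least $-O(1)$. Those in $(z,N^A]$ contribute $O(1)$, since $|\chi(p)|\le r$. Thus
$$L(1,\chi)\gg(\log\log N)^r.$$

This tends to infinity with $N$, while only finitely many $(G,c)$-fields are unramified outside $S$. For large $N$, some prime exceeding $N^\eta$ must therefore ramify. It follows that $\log D\asymp\log N\asymp\log t$.

Proposition 3.1 now gives $R\ll(\log D)^k$. Since $\prod_{p\mid D}c_p\ll1$, Proposition 2.2 gives the bound for $h$. ∎

We can now answer Q1 and Q2.

**Theorem 6.2.** *Let $W$ be an irreducible Weyl group of rank $r\ge2$, and let $\Lambda$ be a $W$-stable lattice in its reflection representation $V$. Let $c\in W$ satisfy $c^2=1$, and put $k=\dim V^c$. Consider the tori with character group $\Lambda$ attached to $(W,c)$-fields.*

*(i) There is a sequence of them with $D\to\infty$ along which*
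$$R\asymp(\log D)^k\qquad\text{and}\qquad h\gg D^{1/2}\frac{(\log\log D)^r}{(\log D)^k}.$$

*(ii) All of them satisfy $R\gg(\log D)^k$. Under GRH, all of them with large $D$ satisfy*
$$h\ll D^{1/2}\frac{(\log\log D)^r}{(\log D)^k}.$$

*Proof.* Part (i) follows from Theorems 4.1 and 6.1 and Proposition 2.3. Part (ii) follows from Propositions 2.2, 2.3 and 5.1, together with (2.1). ∎

Finally we translate these results into statements about number fields. Suppose that $\mathbb Q[G/H]\cong V\oplus\mathbb Q[G/H']$ for subgroups $H\subset H'$, and put $E=K^H$ and $E'=K^{H'}$. Then $D=d_E/d_{E'}$ and $L(s,\chi)=\zeta_E(s)/\zeta_{E'}(s)$.

We have $\mathcal O_E^\times=\mathrm{Hom}_G(\mathbb Z[G/H],\mathcal O_K^\times)$. A fixed isogeny between $\mathbb Z[G/H]$ and $\Lambda\oplus\mathbb Z[G/H']$ therefore matches the unit lattices up to bounded index, so $R\asymp R_E/R_{E'}$. Dirichlet's class number formula and Proposition 2.2 give
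$$h_E/h_{E'}\asymp D^{1/2}L(1,\chi)/R\gg h.\tag{6.3}$$

**Example 6.4.** In type $A_{n-1}$ with $n\ge3$, take $E$ of degree $n$ and $E'=\mathbb Q$. The coordinates of a point of (4.2) are the roots of $\prod_i(X-a_i)\pm1/t$, a rescaled form of (1.1). Here (6.3) recovers the lower bound of [LTZ] in every signature.

**Example 6.5.** In type $D_n$ with $n\ge4$ and $c=1$, the invariant of top degree is the $(n-1)$-st elementary symmetric function of the $y_i^2$. The field $E=\mathbb Q(y_1)$ is generated by a root of
$$t\prod_{i=1}^n(X^2-a_i^2)+(-1)^{n-1}X^2,$$
and we take $E'=\mathbb Q(y_1^2)$. We obtain infinitely many totally real fields of degree $2n$, with normal closure of group $W(D_n)$, for which
$$\frac{h_E}{h_{E'}}\gg\Big(\frac{d_E}{d_{E'}}\Big)^{1/2}\Big(\frac{\log\log d_E}{\log d_E}\Big)^n.$$

**Example 6.6.** In type $B_n$ with $n\ge3$ and $c=1$, let $H$ be the stabilizer of $y_1$. Then $C/H$ is the $y_1$-line, which maps to $\mathbb P^1$ by $1/t=\pm\prod_i(y_1^2-a_i^2)$. It has genus zero and is totally ramified over $t=0$.

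So (A) and (B) hold for the whole complement of the trivial representation in $\mathbb Q[W/H]$. The constituents of this complement have dimensions $n$ and $n-1$, and Theorem 6.1 applies to it. Taking $E'=\mathbb Q$ in (6.3) gives infinitely many totally real fields of degree $2n$, with normal closure of group $C_2\wr S_n$, that attain Duke's order (1.2):
$$h_E\gg d_E^{1/2}\Big(\frac{\log\log d_E}{\log d_E}\Big)^{2n-1}.$$

**Example 6.7.** For $W(E_8)$ and $c=1$, Theorem 6.2 gives infinitely many eight-dimensional tori, split over $\mathbb R$, with
$$R\asymp(\log D)^8\qquad\text{and}\qquad h\gg D^{1/2}\Big(\frac{\log\log D}{\log D}\Big)^8.$$
The eight units $u_\xi$, which are values of the exponential integrals of Remark 4.4, generate a subgroup of bounded index in $U$ by Proposition 2.3.
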